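\documentclass[12pt]{amsart}
\usepackage[dvipsnames]{xcolor}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=Maroon,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Linear Weingarten curvature problems]
{Uniqueness and non-uniqueness of solutions to linear Weingarten curvature problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider closed, strictly convex hypersurfaces in Euclidean space, hyperbolic space or a hemisphere whose mean curvatures satisfy a relation $\sum a_jH_j=0$, where the polynomial $\sum a_jz^j$ takes both signs for $z>0$. We determine exactly which sign patterns of the coefficients force the hypersurface to be a sphere: those with at most two changes of sign. For every other pattern we construct a real-analytic, strictly convex solution without umbilic points. In particular, non-spherical linear Weingarten ovaloids exist in $\bbR^{n+1}$ for every $n\geq3$. More generally, we prove that spheres are the only solutions whenever Descartes' rule of signs is exact for the polynomial.
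\end{abstract}
\maketitle

\section{Introduction}

Throughout, $n\geq2$ and $\bbM^{n+1}$ stands for $\bbR^{n+1}$, the hyperbolic space $\bbH^{n+1}$, or an open hemisphere. Closed hypersurfaces are smooth, connected and embedded. Their principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$ are taken with the sign that is positive on small spheres, and $H_j=\sigma_j/\binom nj$ are the normalized elementary symmetric functions, with $H_0=1$.

Given a non-zero real polynomial $p(z)=\sum_{j=0}^na_jz^j$, we study the linear Weingarten equation
\begin{equation}\label{main eq}
F_p(\kappa):=\sum_{j=0}^na_jH_j(\kappa)=0.
\end{equation}
A geodesic sphere is a solution precisely when its principal curvature is a zero of $p$. For a strictly convex hypersurface in $\bbR^{n+1}$, equation \eqref{main eq} says that the area measures of the enclosed body satisfy $\sum a_jS_{n-j}=0$. It is therefore the isotropic case, with real coefficients, of the uniqueness problem of Firey \cite{Fir74} and Schneider \cite{Sch76} for linear combinations of area measures. For non-negative combinations of $S_1,\dots,S_n$, Ivaki \cite{Iva23} settled the even isotropic case, allowing also right-hand sides that depend on the support function. Cabezas-Moreno \cite{Cab26} recently proved uniqueness in the class $C^2_+$ for arbitrary data, when the coefficients are log-concave without internal zeros.

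Many sphere theorems are known for \eqref{main eq}. Hypersurfaces of constant $H_j$ were treated by Alexandrov \cite{Ale62}, Ros \cite{Ros87} and Korevaar \cite{Kor88}. Integral formulas reach further relations whose coefficients change sign once; see Stong \cite{Sto60}, Kohlmann \cite{Koh98}, Wu and Xia \cite{WX14}, and Kwong, Lee and Pyo \cite{KLP18}. Espinar, G\'alvez and Mira \cite[Rem.~31]{EGM09}, working in $\bbH^{n+1}$, raised the problem of classifying the coefficients for which spheres are the only compact solutions. We are not aware of any earlier example of a closed, strictly convex, non-spherical solution of \eqref{main eq}.

Our main result solves this problem for strictly convex hypersurfaces at the level of sign patterns. Zeros are ignored when sign changes are counted.

\begin{thm}\label{classification}
Fix $\varsigma\in\{-1,0,1\}^{n+1}$. Let $\mathcal P_\varsigma$ be the set of polynomials $p=\sum_{j=0}^n a_jz^j$ with $\operatorname{sign}a_j=\varsigma_j$ for all $j$ that take both signs on $(0,\infty)$.
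\begin{enumerate}[\upshape(i)]
\item If $\varsigma$ has at most two sign changes, then for every $p\in\mathcal P_\varsigma$ each closed, strictly convex solution of \eqref{main eq} in $\bbM^{n+1}$ is a geodesic sphere.
\item If $\varsigma$ has at least three sign changes, then for some $p\in\mathcal P_\varsigma$ equation \eqref{main eq} has a closed, real-analytic, strictly convex solution in $\bbM^{n+1}$ without umbilic points. It is invariant under $O(2)\times O(n-1)$, and in $\bbR^{n+1}$ one can choose $p$ so that it is arbitrarily $C^\infty$-close to $\bbS^n$.
\end{enumerate}
\end{thm}

Part (i) is a special case of a criterion for individual polynomials. Let $V(p)$ be the number of sign changes of $(a_0,\dots,a_n)$. By Descartes' rule, $p$ has at most $V(p)$ positive zeros, counted with multiplicity. We call $p\not\equiv0$ \emph{exact} if it has $V(p)$ distinct positive zeros; these are then simple. A hypersurface is $k$-convex if $H_1,\dots,H_k>0$ on it.

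\begin{thm}\label{exact}
Let $p$ be exact and of degree at most $k$, where $1\le k\leq n$. Then every closed, $k$-convex solution of \eqref{main eq} in $\bbM^{n+1}$ is a geodesic sphere.
\end{thm}

The proof splits \eqref{main eq} into $V(p)$ elliptic equations. For real-rooted $p$, such a splitting into branches belongs to G\aa rding's theory, cf.\ \cite{HL13}. Lin \cite{Lin23} studied the outermost branch for more general $p$, in terms of the zeros of its derivatives.

The examples in part (ii) come from non-convex solutions of an equation of Christoffel--Minkowski type. Write $\bar g$ and $\bar\nabla$ for the round metric and connection of $\bbS^n$, and $A[u]=\bar\nabla^2u+\bar gu$. Symmetric functions of $A[u]$ are evaluated at its eigenvalues.

\begin{thm}\label{hedgehog}
Let $n\geq3$, and let $p$ be a polynomial of degree at most $n$ with
\begin{equation}\label{H}
p'(0)>0,\qquad p''(0)=0<p'''(0),\qquad p''<0\ \text{ on }(-\infty,0).
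\end{equation}
For all sufficiently large $c$, the equation $F_p(A[u])=c$ has an even, real-analytic solution on $\bbS^n$ such that $A[u]$ is nowhere a multiple of $\bar g$.
\end{thm}

\begin{cor}\label{consequences}
Let $n\geq3$.
\begin{enumerate}[\upshape(a)]
\item For large $c$, the equation $\sigma_1(A[u])+\sigma_3(A[u])=c$ has a non-constant, even, real-analytic solution on $\bbS^n$.
\item Any four of the area measures $S_0,\dots,S_n$ are linearly dependent for some origin-symmetric, real-analytic, strictly convex body in $\bbR^{n+1}$ which is not a ball.
\item If $n\geq4$, some relation \eqref{main eq} is satisfied by a closed, strictly convex hypersurface in $\bbR^{n+1}$ but by no sphere.
\end{enumerate}
\end{cor}

By (a), uniqueness in the even isotropic case of Firey's problem fails without convexity, even for non-negative coefficients. Theorem~\ref{classification} also has a consequence in conformal geometry. By \cite{EGM09}, a closed, strictly convex hypersurface in $\bbH^{n+1}$ determines a conformal metric on $\bbS^n$ whose Schouten tensor has the eigenvalues $\frac12-\frac1{1+\kappa_i}$. A M\"obius substitution carries a relation of the form \eqref{main eq} to another one. Thus for each $n\geq3$ there is a non-Einstein conformal metric on $\bbS^n$ whose $\sigma_k$-curvatures, $0\le k\le n$, are linearly dependent.

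We prove Theorem~\ref{hedgehog} by reduction to an ODE, in the tradition of Hsiang, Teng and Yu \cite{HTY83}. The choice of symmetry was suggested by the $O(2)\times O(2)$-invariant homogeneous function on $\bbR^4$ with indefinite Hessian in \cite{HNY03}. The reduced equation is non-degenerate along our solutions, although the full equation is not elliptic.

\begin{remark}
We do not classify individual coefficient vectors, and we leave open the case where $V(p)=2$ and $p$ does not change sign on $(0,\infty)$. That case contains the smooth version of Nakajima's problem in $\bbR^4$ (cf.\ \cite{How06}): the principal radii of a smooth, strictly convex body of constant width $2$ and constant brightness satisfy $F_q=0$ with $q(z)=3(z-1)^2+b$ for some $b\in[0,1)$.
\end{remark}

\section{Background}

For $\deg p\leq N$, let $F_p^N$ be the unique symmetric polynomial in $N$ variables which is affine in each variable and satisfies $F^N_p(z,\dots,z)=p(z)$. Thus $F_p=F_p^n$. Uniqueness gives
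\begin{equation}\label{shift}
\begin{split}
F_p(R+\lambda_1,\dots,R+\lambda_n)&=F_{p(R+\cdot)}(\lambda),\\
H_n(\kappa)F_p(1/\kappa_1,\dots,1/\kappa_n)&=F_{p^*}(\kappa),\qquad p^*(z):=z^np(1/z).
\end{split}
\end{equation}
Expanding at a point of the diagonal, we obtain
\begin{equation}\label{Taylor}
F^N_p(r+\ep,r+\delta,r,\dots,r)=p(r)+\frac{p'(r)}{N}(\ep+\delta)+\frac{p''(r)}{N(N-1)}\ep\delta.
\end{equation}

The set $\Gamma_k=\{H_1,\dots,H_k>0\}\subset\bbR^n$ is an open, convex cone. We use Alexandrov's reflection theorem \cite{Ale62} (see also \cite{Kor88}) in the following form. \emph{If $\Phi\in C^\infty(\Gamma_k)$ is symmetric and $\partial_i\Phi>0$ for all $i$, then a closed, $k$-convex hypersurface in $\bbM^{n+1}$ on which $\Phi(\kappa)$ is constant is a geodesic sphere.}

If $A[h]>0$, then $h$ is the support function of a closed, strictly convex hypersurface in $\bbR^{n+1}$, parametrized by $X(x)=h(x)x+\bar\nabla h(x)$. Its principal radii are the eigenvalues of $A[h]$, and $S_j$ has the density $H_j(A[h])$; see \cite{Sch14}. With respect to the metric $(1+\frac K4|X|^2)^{-2}\langle\,,\rangle$ of constant curvature $K$, the same hypersurface has the principal curvatures
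\begin{equation}\label{conformal}
\Big(1+\frac K4|X|^2\Big)\kappa_i-\frac K2h.
\end{equation}

Finally, let $n\geq3$. Write $x=(x',x'')\in\bbS^n\subset\bbR^2\times\bbR^{n-1}$ and $\tau=|x''|^2=\sin^2t$, $t\in[0,\frac\pi2]$. A dot denotes $d/dt$. Suppose $r,s,\rho$ are analytic functions of $\tau\in[0,1]$ with
\begin{equation}\label{system}
2\tau\, r_\tau=\rho-r,\qquad 2(1-\tau)s_\tau=s-\rho,
\end{equation}
that is, $\dot r=(\rho-r)\cot t$ and $\dot s=(s-\rho)\tan t$. Then
\begin{equation}\label{u}
u=(1-\tau)s+\tau r
\end{equation}
is an even, analytic function on $\bbS^n$, and $\dot u=(r-s)\sin t\cos t$. The eigenvalues of $A[u]$ are
\[
\ddot u+u=\rho,\qquad u-\dot u\tan t=s,\qquad u+\dot u\cot t=r,
\]
with multiplicities $1$, $1$ and $n-2$. Moreover, $ux+\bar\nabla u=(sx',rx'')$.

\section{Uniqueness}

The first lemma says that exactness is inherited by Laguerre's polar derivatives with a positive pole.

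\begin{lemma}\label{polar}
Let $p$ be exact, $\deg p\leq N$, $N\geq2$ and $y>0$. Then $q(z)=p(z)+\frac{y-z}{N}p'(z)$ is exact, and $F^N_p(\cdot,y)=F^{N-1}_q$.
\end{lemma}
\begin{proof}
The last assertion follows from \eqref{Taylor}. If $q\equiv0$, then $p$ is a multiple of $(z-y)^N$, which is not exact. So $q\not\equiv0$. Let $e\in\{0,1,2\}$ be the number of ends of $(0,\infty)$ near which $p$ and $q$ have opposite signs.

The coefficients of $q$ are
\[
b_j=\frac{(N-j)a_j+y(j+1)a_{j+1}}{N},\qquad 0\leq j\leq N-1.
\]
As $b_j$ is a positive combination of $a_j$ and $a_{j+1}$, the sequence
\[
a_0,\ b_0,\ a_1,\ b_1,\ \dots,\ b_{N-1},\ a_N
\]
has $V:=V(p)$ sign changes. Its first and last non-zero terms have the signs of $p$ near $0$ and near $\infty$. Put these two signs at its two ends and delete the $a_j$. This does not increase the number of sign changes, and hence
\begin{equation}\label{Vq}
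V(q)+e\leq V.
\end{equation}
If $V=0$ we are done. Otherwise let $z_1<\dots<z_V$ be the positive zeros of $p$, so that $Nq(z_i)=(y-z_i)p'(z_i)$. For $1\leq i<V$, put $\zeta_i=z_i$ if $z_i<y$, and $\zeta_i=z_{i+1}$ if $z_i\geq y$. Then $\zeta_1<\dots<\zeta_{V-1}$, and $q(\zeta_i)$ has the sign that $p$ has on $(z_i,z_{i+1})$. Together with the signs of $p$ near $0$ and $\infty$, these signs form an alternating sequence of length $V+1$. Replacing the two outer signs by those of $q$ removes at most $e$ changes. So $q$ has at least $V-e$ distinct positive zeros, and it is exact by \eqref{Vq} and Descartes' rule.
\end{proof}

\begin{lemma}\label{elliptic}
Let $p$ be exact with $\deg p\leq k\le n$. If $\kappa\in\Gamma_k$ and $F_p(\kappa)=0$, then the numbers
\[
\partial_1F_p(\kappa),\ \dots,\ \partial_nF_p(\kappa),\qquad \frac{d}{dz}\Big|_{z=1}F_p(z\kappa)
\]
are non-zero and have the same sign.
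\end{lemma}
\begin{proof}
We first show that at a zero $\mu\in(0,\infty)^k$ of $F^k_p$, all $\partial_iF^k_p(\mu)$ are non-zero and have the same sign. This is clear for $k=1$. For $k\geq2$ and $i\neq j$, freeze the other $k-2$ variables and write
\[
F^k_p=a\mu_i\mu_j+b(\mu_i+\mu_j)+d.
\]
By Lemma~\ref{polar}, $az^2+2bz+d$ is exact. Its coefficients change sign, because $F^k_p(\mu)=0$. Thus it has a simple real zero, and
\[
\partial_iF^k_p(\mu)\,\partial_jF^k_p(\mu)=(a\mu_j+b)(a\mu_i+b)=b^2-ad>0.
\]

Now let $\kappa\in\Gamma_k$ and put
\[
g(z)=\frac{k!}{n!}\frac{d^{n-k}}{dz^{n-k}}\prod_{i=1}^n(z-\kappa_i)=\sum_{j=0}^k(-1)^j\binom kjH_j(\kappa)z^{k-j}.
\]
The zeros $\mu_1,\dots,\mu_k$ of $g$ are real by Rolle's theorem, and positive since the coefficients alternate. Comparing coefficients gives $F_p(z\kappa)=F^k_p(z\mu)$ for all $z$. In particular, $F^k_p(\mu)=0$ and
\begin{equation}\label{radial}
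\frac{d}{dz}\Big|_{z=1}F_p(z\kappa)=\sum_l\mu_l\,\partial_lF^k_p(\mu).
\end{equation}

Fix $i$ and let $f=-\partial g/\partial\kappa_i=\frac knz^{k-1}+\dots$. Again by Rolle's theorem, $f$ and all $g-yf$, $y\in\bbR$, have only real zeros. So $f/g$ takes no real value in the upper half-plane, and its behaviour at infinity shows that $\operatorname{Im}(f/g)<0$ there. Its poles are therefore simple with positive residues:
\[
\frac fg=\sum_l\frac{\theta_l}{z-\mu_l},\qquad\theta_l\geq0,\qquad\sum_l\theta_l=\frac kn.
\]
Equivalently, $\partial g/\partial\kappa_i=\sum_l\theta_l\,\partial g/\partial\mu_l$. Comparing coefficients once more,
\[
\partial_iF_p(\kappa)=\sum_l\theta_l\,\partial_lF^k_p(\mu).
\]
Together with \eqref{radial} and the first step, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
For $\kappa\in\Gamma_k$, the polynomial $z\mapsto F_p(z\kappa)=\sum a_jH_j(\kappa)z^j$ has the same non-zero monomials as $p$. Hence its non-zero complex zeros depend continuously on $\kappa$. Its positive zeros are simple by Lemma~\ref{elliptic}, so their number is locally constant. It equals $V=V(p)$ at $\kappa=(1,\dots,1)$, and thus on all of $\Gamma_k$.

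These zeros $z_1(\kappa)<\dots<z_V(\kappa)$ are smooth, symmetric functions on $\Gamma_k$. Differentiating $F_p(z_l(\kappa)\kappa)=0$ and using Lemma~\ref{elliptic}, we find $\partial_iz_l<0$ for all $i$ and $l$. A $k$-convex solution of \eqref{main eq} is the disjoint union of the closed sets $\{z_l(\kappa)=1\}$, so by connectedness it equals one of them. Alexandrov's theorem with $\Phi=1/z_l$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}\,\textup{(i)}]
The polynomial $p$ has a positive zero of odd multiplicity. The number of its positive zeros, with multiplicity, is at most $V(p)\leq2$ and has the parity of $V(p)$. Hence $p$ is exact, and Theorem~\ref{exact} applies with $k=n$.
\end{proof}

\section{Non-uniqueness}

We now regard \eqref{system} as a system for $(r,s)$, with a given real-analytic function $\rho=\rho(r,s,\tau)$. A \emph{small perturbation} of $\rho$ is a function that is holomorphic and uniformly close to $\rho$ on a fixed complex neighbourhood of the compact set under consideration, and real at real points. We begin with a lemma of Briot--Bouquet type for the singular endpoints.

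\begin{lemma}\label{local}
Suppose $\rho=r_0$ and $\partial_r\rho<1$ at $(r_0,s_0,0)$. Then \eqref{system} has a family of solutions on some interval $[0,\tau_0]$, parametrized by $s(0)=s_1$ near $s_0$ and analytic in $(\tau,s_1)$, with $r(0)=r_0$ for $s_1=s_0$. A solution that tends to the initial point of a member as $\tau\to0$ coincides with that member. The family persists, and varies continuously with all derivatives, under small perturbations of $\rho$. The same holds at $\tau=1$ with $r$ and $s$ interchanged.
\end{lemma}
\begin{proof}
Write $\rho-r=-2b(r-r_0)+2G(r,s,\tau)$, where $b>0$ and $G=\partial_rG=0$ at $(r_0,s_0,0)$. For functions continuous at $\tau=0$, the system is equivalent to
\[
r(\tau)=r_0+\int_0^1y^{b-1}G\big(r(y\tau),s(y\tau),y\tau\big)dy,\qquad
s(\tau)=s_1+\int_0^\tau\frac{s-\rho}{2(1-y)}dy.
\]
Use the norm $\max\{\|r\|_\infty,L\|s\|_\infty\}$. Choose $L$ large, then $\eta$ small, and then $\tau_0$ and $|s_1-s_0|$ small. The right-hand sides define a contraction of the ball of radius $\eta$ about $(r_0,s_0)$. This holds for continuous functions on $[0,\tau_0]$, as well as for bounded holomorphic functions of $(\tau,s_1)$ with $|\tau|<\tau_0$. By Cauchy's estimates it remains true, with the same $b$ and $r_0$, for small perturbations of $\rho$. The assertions follow from the contraction principle. The substitution $(r,s,\tau)\mapsto(s,r,1-\tau)$ preserves the form of \eqref{system}.
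\end{proof}

From now on $n\geq3$ and $p$ satisfies \eqref{H}. On $(-\infty,0]$, the function $p'$ decreases from $+\infty$ to $p'(0)>0$. For $r<0$ put
\[
\ep=\rho-r,\qquad\delta=s-r,\qquad m(r)=-(n-1)\frac{p'(r)}{p''(r)},\qquad \ell(r)=n\,\frac{c-p(r)}{p'(r)}.
\]
Note that $m>0$, and that $m$ is comparable to $1/|r|$ as $r\to0$. By \eqref{Taylor}, the equation $F_p(\rho,s,r,\dots,r)=c$ reads $\ep\delta=m(\ep+\delta-\ell)$, or
\begin{equation}\label{relation}
(\ep-m)(\delta-m)=m(m-\ell).
\end{equation}
We study \eqref{system} on the domain $\Omega=\{(r,s):r<0,\ \delta>m\}$, where
\begin{equation}\label{rho}
\rho=r+\ep,\qquad\ep=m\,\frac{\delta-\ell}{\delta-m}.
\end{equation}

Define
\[
w=p'(r),\qquad\xi=\delta\cos t,\qquad\Theta(r,s)=w(\delta-\ell)=p'(r)(s-r)-n(c-p(r)).
\]
Then $\partial_r\Theta=p''(r)(\delta-m)<0$ and $\ep=-(n-1)\Theta/\partial_r\Theta$ on $\Omega$. Using also $\dot w=-(n-1)w\frac\ep m\cot t$ and $\frac\ep m=1-\frac{\ell-\ep}{\delta}$, we find along solutions in $\Omega$
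\begin{align}
\frac{d}{dt}\big(\Theta\sin^{n-1}t\big)&=w\dot s\sin^{n-1}t,\label{Theta}\\
\dot\xi&=-\frac{\ep}{\sin t}=-\frac{\dot r}{\cos t},\label{xi}\\
\frac{d}{dt}\big(w\sin^{n-1}t\big)&=(n-1)\,\frac{n(c-p(r))-w\ep}{\xi}\,\cos^2t\,\sin^{n-2}t.\label{w}
\end{align}

The function
\[
\gamma(t)=\frac{n-1}{\sin^{n-1}t}\int_0^t\cos^2y\,\sin^{n-2}y\,dy
\]
is a weighted mean of the cosine over $[0,t]$. It decreases strictly from $1$ to $\gamma(\frac\pi2)>0$. Fix first $\beta<0$ and then $\alpha<\beta$ so that
\begin{equation}\label{alphabeta}
p'(\beta)\gamma(\tfrac\pi4)<p'(0),\qquad p'(\alpha)\gamma(\tfrac\pi2)>p'(\beta).
\end{equation}
As $c\to\infty$, we have $\ell\to\infty$ uniformly on $[\alpha,0]$, while $m$ does not depend on $c$. In what follows $c$ is sufficiently large; in particular, $\ell>0$ on $[\alpha,0]$ and $\ell>m$ on $[\alpha,\beta]$. Let
\[
\cU=\{(r,s)\in\Omega:\ r>\alpha,\ 0<\ep<\delta\}.
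\]
In $\cU$ both $r$ and $s$ increase along solutions, $\Theta>0$, and \eqref{relation} gives
\begin{equation}\label{2m}
\ep<2m.
\end{equation}
Hence $\dot w\geq-2(n-1)w\cot t$, so that in $\cU$
\begin{equation}\label{monotone}
w\ \text{ decreases and }\ w\sin^{2n-2}t\ \text{ increases}.
\end{equation}
Finally, by \eqref{relation}, a point of $\Omega$ with $\ep=\delta$ satisfies
\begin{equation}\label{end}
m>\ell,\qquad\delta=m+\sqrt{m(m-\ell)}.
\end{equation}

\begin{lemma}\label{trichotomy}
Suppose a solution lies in $\cU$ at a time $t_0\in(0,\frac\pi2)$, and let $[t_0,T)\subset[t_0,\frac\pi2)$ be the maximal interval on which it stays there. Then it is of exactly one of the following types:
\begin{enumerate}
\item[\textup{(E)}] $T<\frac\pi2$;
\item[\textup{(B)}] $T=\frac\pi2$, and $\xi$ has a positive limit, so that $s\to\infty$;
\item[\textup{(Z)}] $T=\frac\pi2$, and $\xi\to0$.
\end{enumerate}
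For the types \textup{(E)} and \textup{(Z)}, $(r,s)$ converges as $t\to T$ to a point of $\Omega$ with $\ep=\delta$. The types \textup{(E)} and \textup{(B)} are open conditions on $(r,s)(t_0)$.
\end{lemma}
\begin{proof}
By \eqref{xi}, $\xi$ is positive and decreasing, so the three cases are exhaustive. By \eqref{Theta}, $\Theta$ has a positive lower bound on $[t_0,T)$. If $\delta$ is bounded on $[t_0,T)$, then so is $m<\delta$. In that case $r$ stays away from $0$, and so does
\[
\delta-m=\frac{m\Theta}{w\ep}>\frac{\Theta}{2w}.
\]
Thus \emph{if $\delta$ is bounded, then $(r,s)$ converges to a point of $\Omega$ with $\ep>0$.}

\emph{Type} (E). Here $\delta=\xi/\cos t$ is bounded. So the solution continues in $\Omega$ beyond $T$, and $\ep=\delta$ at $T$. At this time $\dot s=0$ and $\dot r>0$. Put $F(\rho,s,r)=F_p(\rho,s,r,\dots,r)$. From \eqref{Taylor} and $\delta\leq2m$ we obtain, at $T$,
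\begin{align*}
n(n-1)\partial_\rho F&=p''(r)(\delta-m)<0,\\
n(n-1)\partial_rF&=p'''(r)\delta^2+2(n-2)p''(r)\delta+(n-1)(n-2)p'(r)\\
&\geq p'''(r)\delta^2-3(n-1)(n-2)p'(\alpha).
\end{align*}
By \eqref{end}, $\delta>m>\ell$. For large $c$ this forces $r$ to be close to $0$ and $\delta$ to be large, uniformly over all such points. Since $p'''(0)>0$, it follows that $\partial_rF>0$. Hence $\dot\rho>0$ at $T$, and $\ep-\delta=\rho-s$ is positive shortly after $T$. By continuous dependence, nearby solutions also leave $\cU$ before $\frac\pi2$.

\emph{Types} (B) \emph{and} (Z). We claim that $\lim r<0$. Otherwise \eqref{monotone} gives $p'(r)\sin^{2n-2}t\leq p'(0)$. As $p''(0)=0<p'''(0)$, this implies $|r|\leq C\cos t$ near $t=\frac\pi2$, and so $m\geq1/(C'\cos t)$. Eventually $m>\ell$, and then $\ep>m$ by \eqref{relation}. Now \eqref{xi} yields $\xi\to-\infty$, a contradiction. Thus $\lim r<0$, and $\ep$ is bounded by \eqref{2m}.

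For type (Z), integrating \eqref{xi} from $t$ to $\frac\pi2$ gives $\xi\leq C\cos t$. So $\delta$ is bounded, and $(r,s)$ has a limit in $\Omega$. Since $\dot s=(\delta-\ep)\tan t$ is integrable, $\ep=\delta$ at the limit.

For type (B), take $(r,\xi)$ as unknowns:
\[
\dot r=\ep\cot t,\qquad\dot\xi=-\frac{\ep}{\sin t},\qquad\ep=m\,\frac{\xi-\ell\cos t}{\xi-m\cos t}.
\]
This system is regular along the solution on the closed interval $[t_0,\frac\pi2]$. The strict inequalities $\alpha<r<0$, $\ep>0$ and $\xi>\max\{m,\ep\}\cos t$ hold on that interval, and they persist for nearby initial points.
\end{proof}

For $r_0\in[\alpha,\beta]$ put $s_0=r_0+\ell(r_0)$. Then $(r_0,s_0)\in\Omega$ and $\Theta(r_0,s_0)=0$, so $\rho=r_0$ and $\partial_r\rho=1-(n-1)<1$ at this point. Let $Y(r_0)$ be the solution starting there at $t=0$, as given by Lemma~\ref{local}. Since $ds_0/dr_0=-\partial_r\Theta/w>0$, either of $r_0,s_0$ serves as an analytic parameter. For small $t>0$ we have $\dot s>0$, hence $\Theta>0$ by \eqref{Theta}. So $Y(r_0)$ enters $\cU$ immediately and has a well-defined type.

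\begin{lemma}\label{ends}
$Y(\beta)$ is of type \textup{(E)}, and $Y(\alpha)$ is of type \textup{(B)}.
\end{lemma}
\begin{proof}
In this proof $o(1)$ refers to $c\to\infty$. While $Y(r_0)$ is in $\cU$, \eqref{xi} gives
\[
\ell(r_0)-\frac{|\alpha|}{\cos t}\leq\xi\leq\ell(r_0),\qquad\ell(r_0)=(1+o(1))\frac{nc}{p'(r_0)}.
\]
If $Y(\beta)$ stayed in $\cU$ on $(0,\frac\pi4]$, then integrating \eqref{w} and using $\ep>0$ would give
\[
p'(0)<w(\tfrac\pi4)\leq(1+o(1))\,p'(\beta)\gamma(\tfrac\pi4),
\]
contrary to \eqref{alphabeta}.

As long as $Y(\alpha)$ is in $\cU$ and $r\leq\beta$, \eqref{2m} bounds $\ep$ independently of $c$. So \eqref{w} and \eqref{alphabeta} give
\[
p'(r(t))\geq(1-o(1))\,p'(\alpha)\gamma(t)>p'(\beta).
\]
Therefore $r$ never reaches $\beta$ in $\cU$. Since $\ell>m$ on $[\alpha,\beta]$, \eqref{end} rules out the types (E) and (Z).
\end{proof}

\begin{lemma}\label{stable}
The system \eqref{system}, \eqref{rho} has an analytic solution $[0,1]\ni\tau\mapsto(r,s)\in\Omega$. For every sufficiently small perturbation of $\rho$ near its graph, \eqref{system} again has an analytic solution on $[0,1]$. This solution can be chosen to converge to the original one, with all derivatives, as the perturbation tends to zero.
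\end{lemma}
\begin{proof}
Let $r_*$ be the supremum of the $r_0\in[\alpha,\beta]$ for which $Y(r_0)$ is of type (B). By Lemmas~\ref{trichotomy} and~\ref{ends}, $\alpha<r_*<\beta$ and $Y(r_*)$ is of type (Z). At its limit point $(r_\infty,s_\infty)\in\Omega$ we have $\rho=s$ and, by \eqref{relation},
\[
\partial_s\rho=-\frac{\ep-m}{\delta-m}=-1.
\]
So Lemma~\ref{local} applies at $\tau=1$, and $Y(r_*)$ is analytic on $[0,1]$.

The same lemma embeds the final part of $Y(r_*)$ in a family of solutions analytic at $\tau=1$, parametrized by the terminal value $b$ of $r$ in a small open interval $J\ni r_\infty$. Fix $t_1$ close to $\frac\pi2$. Then $\partial r(t_1)/\partial b>0$ on $J$, so the positions of these solutions at time $t_1$ form an analytic graph $s=\phi(r)$. Choose a small open neighbourhood $O\subset\cU$ of $Y(r_*)(t_1)$ which the graph divides into two connected sets $O^\pm=O\cap\{\pm(s-\phi(r))>0\}$.

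Consider a solution of type (Z) that lies in $O$ at time $t_1$. By \eqref{monotone}, its terminal value $b$ of $r$ satisfies
\[
p'(r(t_1))\sin^{2n-2}t_1\leq p'(b)\leq p'(r(t_1)).
\]
So $b\in J$, provided $t_1$ is close enough to $\frac\pi2$ and $O$ is small enough. By \eqref{end}, $b$ determines the terminal point. Thus the solution belongs to the family and lies on the graph at time $t_1$. Consequently $O^+$ and $O^-$ contain only points of the open types (E) and (B), and by connectedness each consists of a single type.

For $r_0$ near $r_*$, let $g(r_0)$ be the value of $s-\phi(r)$ at $Y(r_0)(t_1)$. This function is analytic, and $g(r_*)=0$. It does not vanish at parameters of type (B), since those solutions are unbounded, and such parameters accumulate at $r_*$ from the left. So $r_*$ is an isolated zero of $g$. Parameters slightly larger than $r_*$ are then neither of type (Z) nor, by the choice of $r_*$, of type (B). Hence they are of type (E), and $g$ changes sign at $r_*$.

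Under a small perturbation of $\rho$, the two families issuing from $\tau=0$ and $\tau=1$ vary continuously, by Lemma~\ref{local} and continuous dependence on compact subintervals of $(0,1)$. So does $g$, regarded as a function of $s_0$. It therefore keeps a zero close to the original one. At this zero the two families match and give the required solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hedgehog}]
Define $u$ by \eqref{u} from the solution in Lemma~\ref{stable}. Then $F_p(A[u])=c$, and the eigenvalues $s$ and $r$ satisfy $s-r>m>0$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}\,\textup{(ii)}]
Necessarily $n\geq3$. Apply Lemma~\ref{stable} to $z+z^3$ with a fixed large $c$, and put $q(z)=z+z^3-c$. By \eqref{shift}, it suffices to find a relation $F_P=0$ between the principal \emph{radii}, where $P$ takes both signs on $(0,\infty)$ and its coefficients have the reversed pattern $(\varsigma_n,\dots,\varsigma_0)$. Choose indices $j_0<j_1<j_2<j_3$ at which the reversed pattern is non-zero and alternates. Changing all signs if necessary, we may assume it is positive at $j_3$.

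For $R>0$, define $P_R(z)=\sum_{i=0}^3b_i(z/R)^{j_i}$ by the conditions $P_R^{(l)}(R)=q^{(l)}(0)$ for $0\leq l\leq3$. They read
\[
\sum_{i=0}^3b_i\,j_i(j_i-1)\cdots(j_i-l+1)=R^lq^{(l)}(0),\qquad0\leq l\leq3.
\]
This is an invertible system of Vandermonde type. The third divided difference annihilates quadratics and equals $1$ on monic cubics, so
\[
R^{-3}b_i\longrightarrow\frac{6}{\prod_{i'\neq i}(j_i-j_{i'})}\qquad\text{as }R\to\infty.
\]
Thus the $b_i$ have the prescribed signs for large $R$. Moreover, $P_R^{(l)}(R)=O(R^{3-l})$ for $l\geq4$, whence $P_R(R+\cdot)\to q$ coefficientwise. Add to $P_R$ sufficiently small multiples of the remaining monomials, with the prescribed signs. We obtain polynomials $P$ with exactly the required pattern, such that $Q:=P(R+\cdot)\to q$ as $R\to\infty$. Since $q$ changes sign, $P$ takes both signs on $(0,\infty)$ when $R$ is large.

Along the solution of Lemma~\ref{stable}, the coefficient of $\rho$ in $F_q(\rho,s,r,\dots,r)$ does not vanish. Solving $F_Q(\rho,s,r,\dots,r)=0$ for $\rho$ therefore gives a small perturbation of \eqref{rho}. For large $R$, Lemma~\ref{stable} and \eqref{u} provide an analytic function $u$ with $F_Q(A[u])=0$ and $s>r$ everywhere, and each derivative of $u$ is bounded as $R\to\infty$. Then $h=R+u$ satisfies $A[h]>0$ and $F_P(A[h])=0$, and the corresponding hypersurface has no umbilic point. Rescaling does not affect the signs of the coefficients, and $h/R\to1$ in $C^\infty$. This proves the Euclidean case.

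For the other two spaces, fix such a large $R$ and use the metric of curvature $K$ in \eqref{conformal}. For $h=R+u$ with $u$ as in \eqref{u},
\[
h=R+(1-\tau)s+\tau r,\qquad|X|^2=(1-\tau)(R+s)^2+\tau(R+r)^2.
\]
A Euclidean principal radius $R+\lambda$ turns into
\[
R+\Lambda(\lambda):=\frac{R+\lambda}{1+\frac K4|X|^2-\frac K2h(R+\lambda)}.
\]
The relation $F_P=0$ for the new radii reads
\[
F_Q\big(\Lambda(\rho),\Lambda(s),\Lambda(r),\dots,\Lambda(r)\big)=0.
\]
As $K\to0$, $\Lambda(\lambda)\to\lambda$ uniformly on bounded sets of complex arguments. So for small $|K|$, solving for $\rho$ still gives a small perturbation of \eqref{rho}. Lemma~\ref{stable} yields a closed, analytic hypersurface satisfying the relation, with positive principal curvatures and no umbilic point. It lies in the ball $|K||X|^2<4$, which is a hyperbolic space if $K<0$ and an open hemisphere if $K>0$. It remains to rescale the metric to curvature $\pm1$.
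\end{proof}

\begin{proof}[Proof of Corollary~\ref{consequences}]
For (a), apply Theorem~\ref{hedgehog} to $p=nz+\binom n3z^3$. For (b), apply Theorem~\ref{classification}\,(ii) in $\bbR^{n+1}$ to an alternating pattern supported on the four corresponding indices, and note that $O(2)\times O(n-1)$ contains $-\mathrm{id}$. For (c), apply Theorem~\ref{hedgehog} to $p=z+z^3-z^4$ with a large $c>\max p$. For large $R$, the function $R+u$ is the support function of a strictly convex hypersurface whose radii satisfy $F_P=0$, where $P(z)=p(z-R)-c$. This polynomial has no real zero, so no sphere satisfies the relation.
\end{proof}

\end{document}
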